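\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\out}[1]{\langle #1\rangle}
\newcommand{\lin}[1]{\underline{#1}}
\newcommand{\impl}[1]{\lceil #1\rceil}
\newcommand{\simpl}[1]{\lfloor #1\rfloor}
\newcommand{\para}{\mathbin{\|}}
\newcommand{\new}[1]{(\nu #1)}
\newcommand{\pip}{\pi^{\|}}
\newcommand{\pie}{\pi^{=}}
\DeclareMathOperator{\sync}{sync}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{Trace bases for quantitative testing\\ with free name passing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beffara proved that, up to quantitative testing over a commutative semiring,
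every finite term of the $\pi$I-calculus is a linear combination of partially
ordered traces. We extend this theorem to unrestricted name passing and turn
it into a normal form theorem. Over any commutative ring, the space of
processes is a direct sum of cyclic modules generated by sequences of steps.
A basis made of traces exists exactly when the semiring is a ring that is
torsion-free or of prime characteristic. For the standard finite
$\pi$-calculus, without choice or matching, we determine all the semirings for
which testing equivalence is a congruence. For these, which include the
natural numbers and all fields, the step sequences that receive only fresh
names give a fully abstract semantics.
\end{abstract}

\tableofcontents

\section{Introduction}

A testing semantics identifies two processes when no observer can tell them
apart. In the quantitative version introduced by Beffara~\cite{B09}, an
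experiment returns an element of a commutative semiring $\K$. This element is
a sum over the runs of the system, where runs that differ only in the order of
independent communications count once. Equivalence classes then form a
$\K$-module. The main theorem of~\cite{B09} gives generators of this module
for the $\pi$I-calculus, in which only fresh names are sent: every finite term
is a linear combination of \emph{traces}, which are partially ordered sets of
actions with readiness information.

Two questions remain, both raised in~\cite{B09}. The first is to find a basis:
traces are linearly dependent, so decompositions cannot be compared
coefficient by coefficient. The second is to allow the output of arbitrary
names, which brings three difficulties. A name can be extruded by several
actions in parallel, as in $\new z(\bar az\mid\bar bz\mid z(x))$, where the
input needs one of the outputs but neither in particular. The behaviour of a
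term depends on equalities between received names, although the language has
no construct for comparing names. Finally, an input prefix may identify two
names, so it need not preserve equivalence.

We answer both questions for finite terms, with exact conditions on $\K$.
\begin{itemize}
\item With free name passing, the decomposition into traces holds over every
  semiring if names can be compared (theorem~\ref{thm-decomp}). If free output
  is the only addition to Beffara's language, it holds if and only if $\K$ is
  a ring (theorem~\ref{thm-guards}).
\item Over every ring, the space of processes is the direct sum of the cyclic
  modules generated by \emph{step traces}. The summand of a step trace with
  $m$ automorphisms is isomorphic to $m\K$ (theorem~\ref{thm-normal}). A basis
  of traces exists if and only if $\K$ is a ring that is torsion-free or of
  prime characteristic (theorem~\ref{thm-basis}). Both results also hold for
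  the original calculus of~\cite{B09}.
\item Beffara's language has a non-standard operator, composition without
  interaction. When it is removed, equivalence is a congruence if and only if
  addition in $\K$ is cancellative and $n^2x=n^2y$ implies $nx=ny$ for all
  positive integers $n$. In that case a term is determined by its behaviour on
  fresh inputs, and over rings there are again normal forms
  (theorem~\ref{thm-standard}).
\end{itemize}

\paragraph{Outline.}
Section~\ref{sec-testing} defines the calculi and their outcomes.
Section~\ref{sec-traces} extends traces to free name passing. Their order
records only the causality due to prefixes, and the dependencies due to
extrusion are enforced by the observer. In section~\ref{sec-steps}, an
inclusion--exclusion formula diagonalizes the testing pairing over the
integers, which yields normal forms and bases. Section~\ref{sec-standard}
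treats the standard calculus, where we recover comparisons of names by
polynomial interpolation.

\paragraph{Future and related works.}
The closest work is Beffara's theory of order algebras~\cite{B17}, a sequel
to~\cite{B09} that provides models of the $\pi$I-calculus. It gives bases of
order algebras, made of total orders for idempotent semirings and of weak
orders for rings without additive torsion, and it shows that bases are lost
over $\mathbb N$. The use of weak orders and of automorphism counts comes from
there, as does relation~\eqref{eq-three} below. The $\pi$I case of
theorem~\ref{thm-normal} over torsion-free rings should be regarded as a
variant of that result. What we add is free name passing, arbitrary torsion,
the classification of semirings for the space of processes itself, and the
treatment of the standard calculus. Because of readiness information, the
space of processes differs from an order algebra: for instance it has no basis
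over an idempotent semiring.

Crafa, Varacca and Yoshida~\cite{CVY12} model parallel extrusion by keeping
structural causality separate from a set of bound names, and our traces make
the same separation. Boreale and Sangiorgi~\cite{BS98} proved that, without
matching, the ground and early variants of certain causal bisimilarities
coincide and are congruences. Hirschkoff and Pous~\cite{HP08} proved a
congruence result for strong bisimilarity on the finite calculus without
choice. Theorem~\ref{thm-standard} is a statement of this kind for
quantitative testing.

We do not treat recursion or external choice. Corollary~\ref{cor-series}
describes, over a field, the linear forms that~\cite{B09} proposes as
infinitary behaviours. We do not determine which of them are definable by
recursion.

\section{Quantitative testing with free names}
\label{sec-testing}

\subsection{Runs}

Throughout, $\K$ is a commutative semiring with $0\ne1$.

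\begin{definition}
Given a countably infinite set of names, actions and terms are defined by
\begin{align*}
 \alpha &::= u(x)\ ,\ \bar uv\\
 P,Q &::= k\ ,\ \alpha.P\ ,\ P|Q\ ,\ \new xP\ ,\ P\para Q\ ,\
          [u=v]\ ,\ [u\ne v]
\end{align*}
where $k\in\K$. The \emph{subject} of an action is $u$, its \emph{object} is
$x$ or $v$, and its \emph{polarity} is input or output. The last two
constructs are \emph{guards}. We call $\pie$ the whole calculus and $\pip$ its
guard-free part. The \emph{standard} calculus $\pi$ has neither guards
nor~$\para$.
\end{definition}

The operator $\para$ is composition without interaction. The calculus
of~\cite{B09} is the part of $\pip$ in which all outputs have the form
$\new x\bar ux.P$. A guard is a scalar, equal to $1$ if it is true and to $0$
otherwise. We abbreviate $u(x).P$ as $u.P$ and $\new x\bar ux.P$ as
$\bar u.P$ when $x$ is fresh. Bound names are taken distinct from each other
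and from free names. Names bound by inputs are \emph{variables}, and all other
names are \emph{constants}.

\begin{definition}\label{def-run}
An occurrence of an action in a term \emph{precedes} the occurrences in its
continuation. Two occurrences are \emph{linked} if they lie on opposite sides
of some composition $|$. A \emph{communication} is a linked pair made of an
output and an input. An \emph{execution} is a set $\mu$ of disjoint
communications, whose members are said to be \emph{fired}, such that:
\begin{enumerate}
\item every occurrence that precedes a fired one is fired;
\item the relation ``a member of $c$ precedes a member of $c'$'' is acyclic on
  $\mu$ (its transitive closure is the \emph{causal order});
\item the two subjects of each communication have the same value.
\end{enumerate}
Values are defined by recursion on the causal order. A constant is its own
value, and the variable of a fired input takes the value of the object of its
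partner.

A subterm is \emph{active} if all prefixes above it are fired. An occurrence
is \emph{enabled} if it is active and not fired. A \emph{run} is an execution
in which no two enabled occurrences form a communication with subjects of
equal value.
\end{definition}

This is the usual reduction semantics, with restrictions extruded and
substitutions delayed. The reduction sequences that perform a given set $\mu$
are the linear extensions of its causal order. Hence runs are the maximal
reduction sequences up to exchange of independent steps, as in~\cite{B09}.
Note that the value $z$ of a variable reaches it along a causally increasing
chain of communications, starting from an output whose object is the
constant~$z$.

\subsection{Outcomes and linear combinations}

\begin{definition}
The \emph{state} $s(P/\mu)$ is the product of the scalars and guards that are
active after $\mu$, guards being evaluated on the values of their names. The
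\emph{outcome} $\out P$ is the sum of $s(P/\mu)$ over all runs $\mu$. Two
terms of one of our calculi are \emph{equivalent in that calculus}, written
$P\simeq Q$, if $\out{P|R}=\out{Q|R}$ for all its terms $R$.
\end{definition}

We use three constructions from~\cite{B09}, with $w$ fresh:
\begin{gather*}
 k\cdot P=k|P,\qquad P\oplus Q=\new w((w.P|w.Q)|\bar w.1),\\
 \lin\alpha.P=\new w(\alpha.(P|w.1)|(w.0|\bar w.1)).
\end{gather*}
For a context $C$ with one hole, let $\out{C[P]}^*$ be the part of
$\out{C[P]}$ due to runs in which the hole is active. The remaining part does
not depend on $P$. A run in which $P\oplus Q$ is active selects exactly one
branch, so
\begin{equation}\label{eq-linear}
 \textstyle\out{C[\bigoplus_ik_i\cdot P_i]}^*=\sum_ik_i\out{C[P_i]}^* .
\end{equation}
In a run where the \emph{linear action} $\lin\alpha.P$ is active, $\bar w$
must fire. It produces a factor $0$ unless it meets $w.1$, which is possible
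exactly when $\alpha$ fires. We may therefore treat $\lin\alpha$ as a
primitive prefix that contributes a factor $0$ to the state when it remains
enabled, and we do so from now on.

Fix a finite set $\Gamma$ of \emph{public} names. In each calculus, the
equivalence classes of terms with free names in $\Gamma$ form a $\K$-module
by~\eqref{eq-linear}, the \emph{space of processes} over $\Gamma$. (For a
semiring, module means semimodule.) Tests over $\Gamma$ suffice for such
terms, since restricting the other names of a test does not change outcomes.

\section{Traces with free names}
\label{sec-traces}

\begin{definition}\label{def-trace}
A \emph{shape} $S$ consists of a finite set $E$ of events, finite sets $O$ of
\emph{own} names and $F$ of \emph{foreign} names, and for each event a
polarity, a subject and an object, the last two in $\Gamma\uplus O\uplus F$.
Own and foreign names are called \emph{private}.

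An output \emph{introduces} its object if this is an own name, and an input
introduces its object if this is a foreign name. We require that every private
name be introduced by at least one event. An event \emph{uses} a private name
$z$ if $z$ is its subject, or if $z$ is its object and it does not introduce
$z$. A strict order on $E$ \emph{justifies} $z$ if each event that uses $z$ is
strictly greater than some event that introduces $z$.

A \emph{trace} is a triple $T=(S,<,N)$. Here $<$ is a strict partial order on
$E$ that justifies the foreign names and has a linear extension that justifies
all private names. The set $N$ of \emph{inactions} consists of pairs
$(\varepsilon,n)$ of a polarity and a name in $\Gamma\uplus O\uplus F$.
\end{definition}

Isomorphisms of shapes and of traces are structure-preserving bijections on
events, own names and foreign names, extended by the identity on $\Gamma$.
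They are determined by their action on events. The \emph{dual} $S^\perp$ is
obtained by reversing polarities and exchanging $O$ and $F$. Duality does not
change which events introduce or use a name.

\begin{definition}
A \emph{synchronization} of traces $T$ and $U$ is an isomorphism
$\varphi:S_T\to S_U^\perp$ such that ${<_T}\cup\varphi^{-1}(<_U)$ is acyclic
and no $(\varepsilon,n)\in N_T$ satisfies
$(\neg\varepsilon,\varphi n)\in N_U$. The number of synchronizations is
written $\sync(T,U)$.
\end{definition}

\subsection{Decomposition of terms}

\begin{definition}\label{def-pretrace}
A \emph{pre-trace} $\rho$ of a term $P$ over $\Gamma$ is defined like an
execution, except that some occurrences, called \emph{visible}, fire alone.
They count as singletons in the causal order. The variable of each visible
input is given a value, which is a public name, a restricted name of $P$, or a
new name. New names are taken up to bijective renaming. We require that:
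\begin{itemize}
\item[(a)] no two enabled occurrences form a communication with subjects of
  equal value;
\item[(b)] the visible actions, with names replaced by their values, have an
  enumeration compatible with the causal order in which each restricted name
  that appears does so first as the object, and not the subject, of an output.
\end{itemize}
The state $s(P/\rho)$ is defined as before.

The trace $\rho^*$ has the visible occurrences as events, labelled by the
values of their subjects and objects and ordered causally. Its own names are
the restricted names that appear in these labels, and its foreign names are
the new names. Its inactions record the polarity and subject value of each
enabled occurrence for which this value is public, own or foreign.
\end{definition}

A term has finitely many pre-traces. A new name reaches a variable only along
a causal chain that starts at a visible input, so the order of $\rho^*$
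justifies foreign names. Together with (b), this shows that $\rho^*$ is a
trace.

\begin{proposition}\label{prop-pairing}
For all terms $P,Q$ of $\pie$ over $\Gamma$,
\[
 \out{P|Q}=\sum_{\rho,\theta}s(P/\rho)\,s(Q/\theta)\,\sync(\rho^*,\theta^*),
\]
where $\rho$ and $\theta$ range over the pre-traces of $P$ and $Q$.
\end{proposition}
\begin{proof}
We give a bijection between runs of $P|Q$ and triples $(\rho,\theta,\varphi)$,
where $\varphi$ is a synchronization of $\rho^*$ and $\theta^*$.

Given a run, declare visible the occurrences that communicate across the main
composition. Keep all values, and regard the restricted names of each side as
new names for the other. Enumerate the crossing communications compatibly with
the causal order. A restricted name of $P$ is not the value of a variable of
$Q$ until it has been sent across. So its first appearance in the enumeration
is as the object, and not the subject, of an output of $P$. The same holds for
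$Q$. This gives (b) on both sides, and maximality gives (a). The crossing
communications define an isomorphism $\varphi$ from the shape of $\rho^*$ to
the dual of that of $\theta^*$. Both orders are contained in the causal order
of the run, and maximality excludes matching inactions. Hence $\varphi$ is a
synchronization.

Conversely, given a triple, use $\varphi$ to identify the foreign names of
each side with the own names of the other. Let $\mu$ consist of the
communications of $\rho$, those of $\theta$, and the pairs $\{e,\varphi e\}$.
A causal cycle in $\mu$ would either lie within one side or give a cycle in
the union of the two trace orders, so there is none. The values in $\rho$ and
$\theta$ satisfy the recursion that defines the values in $\mu$, so they are
those values. Thus $\mu$ is an execution. By (a), it cannot be extended within
one side. If enabled occurrences on opposite sides have the same subject
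value, this value is public or has been sent across. Both are then recorded as
inactions, so they have the same polarity. Hence $\mu$ is a run.

The two constructions are mutually inverse. They preserve equalities and
inequalities between the values on each side, so the state of the run is
$s(P/\rho)s(Q/\theta)$.
\end{proof}

To implement a trace $T$, we adapt the construction of~\cite{B09}, letting the
signals that enforce the order carry names. Add a greatest element $\top$ to
$E$. For $f<e$ in $E\cup\{\top\}$, take fresh names $q_{fe},r_{fe},x_{fe}$.
With $\prod$ denoting composition by $\para$, set
\begin{align*}
 A_e&=\textstyle\{\lin{r_{fe}(x_{fe})}\}_{f<e}\,.\,\lin{\alpha_e}\,.
      \prod_{g>e}\lin{\bar q_{eg}o_e}.1\qquad(e\in E),\\
 A_\top&=\textstyle\{\lin{r_{f\top}(x_{f\top})}\}_{f\in E}\,.
      \bigl(G\para\prod_{(\varepsilon,n)\in N}n^\varepsilon.0\bigr),\\
 \impl T&=\textstyle\new{O,q,r}\Bigl(\prod_{e\in E\cup\{\top\}}A_e\Bigm|
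      \prod_{f<e}\lin{q_{fe}(y)}.\lin{\bar r_{fe}y}.1\Bigr).
\end{align*}
Braces denote a sequence of prefixes in any order, and $n^\varepsilon$ is $n$
or $\bar n$. The action $\alpha_e$ has the polarity and subject of $e$. Its
object $o_e$ is the object of $e$ for an output and a fresh variable for an
input. Wherever this calls for a foreign name $z$ in $A_e$ (including
$e=\top$), we write instead $x_{fe}$ for some $f<e$ that introduces $z$.
Finally, $G$ is a product of guards. It states that the variables $x_{f\top}$
and the names in $\Gamma\cup O$ satisfy the same equalities and inequalities
as do, in $T$, the objects of the events $f$ and those names.

\begin{proposition}\label{prop-impl}
The term $\impl T$ has exactly one pre-trace with non-zero state. Its state is
$1$ and its trace is isomorphic to $T$.
\end{proposition}
\begin{proof}
Such a pre-trace fires every linear action and no inaction. No variable has a
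name $q_{fe}$ or $r_{fe}$ as its value. Indeed, these constants are not
objects of outputs, so such a value would come from a visible input. By (b) it
would have been output earlier, and so received by a still earlier visible
input, and so on forever.

By (b), the actions on these names are therefore internal, and each has only
one possible partner. The $\alpha_e$ cannot communicate with these actions and
are not linked to each other, so they are all visible. The variable $x_{fe}$
has the value of $o_f$. The guards thus force the values received by the
inputs to be those prescribed by $T$, up to renaming of new names.

Conversely, these choices define a pre-trace. Its causal order on the
$\alpha_e$ is $<$, because there is a signal from $f$ to $e$ exactly when
$f<e$. Condition (b) is the existence of the linear extension in
definition~\ref{def-trace}. The enabled occurrences are the inactions, which
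are not linked to each other, so (a) holds. The state is~$1$.
\end{proof}

\begin{theorem}\label{thm-decomp}
Over every commutative semiring, $\out{\impl T|\impl U}=\sync(T,U)$, and every
term $P$ of $\pie$ over $\Gamma$ satisfies
$P\simeq\bigoplus_\rho s(P/\rho)\cdot\impl{\rho^*}$.
\end{theorem}
\begin{proof}
Combine propositions~\ref{prop-pairing} and~\ref{prop-impl}
with~\eqref{eq-linear}.
\end{proof}

\subsection{Elimination of guards}

Let $\mathbb B=\{0,1\}$ be the semiring with $1+1=1$. The next fact is known
(see~\cite{BG16}); we include a proof.

\begin{lemma}\label{lem-bool}
If $\K$ is not a ring, there is a homomorphism $h:\K\to\mathbb B$.
\end{lemma}
\begin{proof}
Consider the proper ideals $I$ such that $x+y\in I$ implies $x\in I$. The
elements that have an opposite form one, so there is a maximal one $I$. If
$x\notin I$, the summands of elements of $I+\K x$ form a larger ideal closed
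under summands, so $1$ is such a summand. If also $y\notin I$, multiplying
shows that $1$ is a summand of an element of $I+\K xy$, so $xy\notin I$. Take
for $h$ the indicator function of $\K\setminus I$.
\end{proof}

Say that a term $Q$ of $\pip$ \emph{represents} a trace $T$ if
$\out{Q|R}=\out{\impl T|R}$ for all $R$ in $\pip$.

\begin{theorem}\label{thm-guards}
If $\K$ is a ring, every trace is represented in $\pip$, and $\pip$ and $\pie$
have the same space of processes. If $\K$ is not a ring and $|\Gamma|\ge2$,
some term of $\pip$ is not equivalent to any linear combination of terms that
represent traces.
\end{theorem}
\begin{proof}
Let $C$ be a context. Consider the runs of $C[\lin u.1|\lin{\bar v}.1]$ that
fire both actions in the hole. Those where the actions have outside partners
are the runs of $C[\lin u.1\para\lin{\bar v}.1]$ that fire both. Those where
they communicate with each other correspond to the runs of $C[1]$ in which the
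hole is active and $u,v$ have equal values. Hence
\[
 \out{C[\lin u.1|\lin{\bar v}.1]}^*
 =\out{C[\lin u.1\para\lin{\bar v}.1]}^*+\out{C[\,[u=v]\,]}^* .
\]
Over a ring, by~\eqref{eq-linear}, we can thus replace $[u=v]$ in every
context by a difference of guard-free terms. We can also replace $[u\ne v]$ by
$1\oplus(-1)\cdot[u=v]$. This applies to processes and to tests, which proves
the first claim.

Now let $h:\K\to\mathbb B$ be a homomorphism and let $a\ne b$ be public. Put
$P=\lin{a(x)}.(\lin x.1|\lin{\bar b}.1)$ and $R=\lin{\bar ab}.1$, so that
$\out{P|R}=1$. If $P$ were a combination as stated, some $Q$ representing a
trace $T$ would satisfy $h\out{Q|R}=1$. Then $T$ has a single event, an input
of $b$ on $a$, and $Q|R$ has a run whose state is mapped to $1$ by $h$.

Enumerate this run compatibly with causality and replay it against
\[
 R'=\new c\,\lin{\bar ac}.F_1.\cdots.F_n.1 ,
\]
where the $F_j$ are chosen along the way. The invariant is that replacing $c$
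by $b$ in the new values gives the old ones. An internal communication of $Q$
can be repeated unless its subjects now have the two values $b$ and $c$. In
that case we route it through the next forwarder $F_j$, chosen to be
$\lin{b(y)}.\lin{\bar cy}$ or $\lin{c(y)}.\lin{\bar by}$ as needed.

At the end $R'$ is exhausted. No communication is possible in $Q$, since it
would have been possible in the original run. The state is unchanged because
$Q$ has no guards. Hence $h\out{Q|R'}=1$. But $\out{\impl T|R'}=0$, since $T$
has no foreign name, whereas every pre-trace of $R'$ with non-zero state has
an own name. This is a contradiction.
\end{proof}

\section{Step traces}
\label{sec-steps}

In this section we work in $\pie$ and write $T$ for the term $\impl T$.

The results also hold for the $\pi$I-calculus of~\cite{B09}. Its traces are
those in which every event introduces a name, distinct events introduce
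distinct names, and the order justifies all private names. It is proved
in~\cite[section~5]{B09} that these traces have implementations in $\pi$I,
that the outcome of two composed implementations is their number of
synchronizations, and that every term is a linear combination of
implementations. We use nothing else about terms. This class of traces is
closed under duality, enlarging the order and removing inactions, so the
proofs apply with all traces restricted to it.

\subsection{Normal forms}

A \emph{weak order} on a finite set $E$ is given by a partition into non-empty
\emph{steps} $E_1,\dots,E_k$, with $e\prec f$ when $e$ is in an earlier step
than $f$. Its sign is $\sgn(\prec)=(-1)^{|E|-k}$. The following is a special
case of Stanley's reciprocity for order polynomials~\cite{St}.

\begin{lemma}\label{lem-euler}
For a relation on a finite set, the sum of the signs of the weak orders that
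contain it is $1$ if the relation is acyclic and $0$ otherwise.
\end{lemma}
\begin{proof}
For a cyclic relation the sum is empty, and for the empty set it is $1$. In
the remaining case, the first step is any non-empty set $B$ of minimal
elements. By induction the choices of the other steps contribute $1$, so the
sum is $\sum_{B\ne\emptyset}(-1)^{|B|-1}=1$.
\end{proof}

\begin{definition}
A \emph{step trace} is a trace $W=(S,\prec,N)$ whose order is a weak order
that justifies all private names. We put $m(W)=|\Aut W|$ and
$\sgn(W)=(-1)^{|N|}\sgn(\prec)$. The step trace $W^\perp$ has the dual shape,
the same order, and inactions of reversed polarity.

For a trace $T$, let $e_W(T)$ be the number of isomorphisms
$\varphi:S\to S_T$ such that $\varphi^{-1}(<_T)\subseteq{\prec}$ and
$\varphi(N)\subseteq N_T$. Let $c_W(T)=e_W(T)/m(W)$.
\end{definition}

The number $c_W(T)$ is an integer: it counts the pairs $(\prec,A)$ with
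${\prec}\supseteq{<_T}$, $A\subseteq N_T$ and $(S_T,\prec,A)\cong W$. The
group $\Aut T$ also acts freely on the isomorphisms counted, so
\begin{equation}\label{eq-div}
 |\Aut T|\ \text{ divides }\ e_W(T).
\end{equation}
For a term $P$, define $e_W(P)$ and $c_W(P)$ in $\K$ by linearity from its
decomposition into traces; thus $e_W(P)=\sum_\rho s(P/\rho)e_W(\rho^*)$. This
is the weighted number of ways in which $P$ can perform the steps of $W$ and
reach a stable state that offers at least $N$.

Sums over $W$ range over isomorphism classes of step traces. Write
$W\sqsubseteq W'$ if the integer $c_W(W')$ is non-zero. Comparing the sizes of
orders and of inaction sets shows that $\sqsubseteq$ is a partial order and
that $c_W(W)=1$. Each shape carries finitely many step traces. So the matrix
$(c_W(W'))$ consists of finite unitriangular blocks and is invertible over
$\mathbb Z$.

\begin{proposition}\label{prop-diag}
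For all traces $T$ and $U$, we have in $\mathbb Z$
\[
 \sync(T,U)=\sum_W\sgn(W)\,m(W)\,c_W(T)\,c_{W^\perp}(U).
\]
\end{proposition}
\begin{proof}
Fix an isomorphism $\varphi:S_T\to S_U^\perp$, and let $D$ be the set of
$(\varepsilon,n)\in N_T$ with $(\neg\varepsilon,\varphi n)\in N_U$. Sum
$(-1)^{|A|}\sgn(\prec)$ over all $A\subseteq D$ and all weak orders $\prec$
that contain $<_T$ and $\varphi^{-1}(<_U)$. By lemma~\ref{lem-euler}, the
result is $1$ if $\varphi$ is a synchronization and $0$ otherwise.

Each such $\prec$ justifies the foreign names of $T$, because it contains
$<_T$. It justifies the own names of $T$, because they correspond to the
foreign names of $U$. So $W=(S_T,\prec,A)$ is a step trace. Now sum over
$\varphi$ and exchange the sums. Given ${\prec}\supseteq{<_T}$ and
$A\subseteq N_T$ forming a step trace $W$, the number of admissible $\varphi$
is $e_{W^\perp}(U)=m(W)c_{W^\perp}(U)$. Each class $W$ arises from $c_W(T)$
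pairs $(\prec,A)$.
\end{proof}

For example, take three outputs $1,2,3$ on distinct public names, with
distinct own names as objects. Let $T_<$ be the trace with order $<$ and no
inaction. A weak order that contains $1\prec2$ contains $1\prec3$ or
$3\prec2$, and it contains both exactly when $1\prec3\prec2$. So the integers
$c_W$ agree on the two sides of
\begin{equation}\label{eq-three}
 T_{1<2}\oplus T_{1<3<2}\simeq T_{1<2,\,1<3}\oplus T_{1<2,\,3<2},
\end{equation}
and by proposition~\ref{prop-diag} this equivalence holds over every semiring.
Over a ring, it expresses $T_{1<2}$ in terms of step traces.

\begin{theorem}\label{thm-normal}
Let $\K$ be any commutative ring.
\begin{enumerate}
\item $P\simeq Q$ if and only if $e_W(P)=e_W(Q)$ for all step traces $W$.
\item Every term is equivalent to a combination $\bigoplus_Wk_W\cdot W$ of
  step traces. Such a combination is equivalent to $0$ if and only if
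  $m(W)k_W=0$ for all $W$.
\end{enumerate}
Hence the space of processes is $\bigoplus_W\K\cdot W\cong\bigoplus_Wm(W)\K$.
\end{theorem}
\begin{proof}
By theorem~\ref{thm-decomp} and proposition~\ref{prop-diag},
\begin{equation}\label{eq-diag}
 \out{P|R}=\sum_W\sgn(W)\,e_W(P)\,c_{W^\perp}(R).
\end{equation}
By unitriangularity, every finitely supported family of scalars has the form
$(c_W(R))_W$ for a combination $R$ of step traces. In particular each $e_W(P)$
is the outcome of a test that does not depend on $P$. With~\eqref{eq-diag},
this proves~1. It also follows that $P$ is equivalent to the combination of
step traces that has the same $c_W$ as $P$.

Let $P=\bigoplus_Wk_W\cdot W$. By~\eqref{eq-div}, a summand with $m(W)k_W=0$
contributes nothing to any $e_{W'}(P)$. If all summands are of this kind, then
$P\simeq0$. Otherwise take $W$ maximal for $\sqsubseteq$ among those with
$m(W)k_W\ne0$. Then $e_W(P)=m(W)k_W\ne0$.
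\end{proof}

Let $M$ be the space of processes and $M_S$ the span of the traces of shape
$S$. Over a ring, the proof shows that $M_S$ is spanned by the step traces of
shape $S$. Hence $M=\bigoplus_SM_S$, where $S$ ranges over isomorphism classes.
This relates traces to the other semantics of~\cite{B09}, in which a
\emph{behaviour} is a linear form on $M$.

\begin{corollary}\label{cor-series}
Over a field, every behaviour is $R\mapsto\sum_Wk_W\out{W|R}$ for a unique
family $(k_W)$ indexed by the step traces with $m(W)\ne0$ in $\K$. It is the
behaviour of a term if and only if this family has finite support.
\end{corollary}
\begin{proof}
The space $M_S$ is finite-dimensional and orthogonal to $M_{S'}$ unless
$S'\cong S^\perp$. The pairing on $M$ is non-degenerate by definition of
$\simeq$. So $M_S$ is the dual of $M_{S^\perp}$, and the dual of $M$ is
$\prod_SM_S$.
\end{proof}

\subsection{Existence of bases}

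A basis is a family of which every element of the module is a linear
combination in exactly one way. An element of a ring is \emph{regular} if
multiplication by it is injective. The ring is \emph{torsion-free} if all
positive integers are regular.

\begin{proposition}\label{prop-nobasis}
If $|\Gamma|\ge3$ and $M$ has a basis, then $\K$ is a ring.
\end{proposition}
\begin{proof}
Otherwise let $h:\K\to\mathbb B$ be a homomorphism. Let $(b_i)$ be a basis,
with coordinate forms $b_i^*$. Write $b_i=\bigoplus_T\beta_{iT}\cdot T$, where
$T$ ranges over classes of traces, and put $\ell_T=\sum_i\beta_{iT}b_i^*$.
These are linear forms on $M$, and $P\simeq\bigoplus_T\ell_T(P)\cdot T$ for
all $P$.

We first show that $x+1=1$ implies $h(x)=0$. Let $T_0$ be the trace with no
event and no inaction, and $T_1$ a trace with no event and one inaction.
Testing against the trace with no event and all inactions gives
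$\ell_{T_0}(T_0)=1$. So $h(\beta_{iT_0})=1$ for some $i$. Applying $b_j^*$ to
the expression of $b_i$ gives $h(b_j^*T_0)=0$ for all $j\ne i$. Since
$\out{T_0|T_1^\perp}=1$, it follows that $h\out{b_i|T_1^\perp}=1$. Since
$\out{T_1|T_1^\perp}=0$, we get $h(b_i^*T_1)=0$. Since $\out{T_1|T_0}=1$,
there is a $j\ne i$ with $h(b_j^*T_1)=1$.

We have $\sync(T_1,U)\le\sync(T_0,U)$ for all $U$, so $\out{T_1|R}$ is a
summand of $\out{T_0|R}$ for all $R$. Thus $x+1=1$ implies
$x\cdot T_1\oplus T_0\simeq T_0$. Applying $h\circ b_j^*$ gives $h(x)=0$.

Now take the shape $S$ of relation~\eqref{eq-three}, which has no non-trivial
automorphism. For an order $<$ on its events, put
$\ell_<=\sum_N\ell_{(S,<,N)}$. Fix an order $<_0$ and let
$k_<=\ell_<(T_{<_0})$. Test against the traces of shape $S^\perp$ with no
inaction whose order is empty, or consists of a single pair $f<e$. This gives
\[
 \sum_<k_<=1,\qquad
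 \sum_{<\,:\ e\not<f}k_<=
 \begin{cases}0&\text{if }e<_0f,\\1&\text{otherwise.}\end{cases}
\]
If $e<_0f$, then $h(k_<)=0$ whenever $e\not<f$. Otherwise the sum $x$ of the
$k_<$ with $e<f$ satisfies $x+1=1$, so $h(k_<)=0$ whenever $e<f$. Hence
$h(k_<)=0$ for every order other than $<_0$, and so $h(k_{<_0})=1$. Applying
$h\circ\ell_{1<2}$ to~\eqref{eq-three} now gives $1=0$.
\end{proof}

\begin{theorem}\label{thm-basis}
Let $\K$ be a commutative semiring and $|\Gamma|\ge3$.
\begin{enumerate}
\item The space of processes has a basis if and only if $\K$ is a ring in
  which the annihilator of each integer is generated by an idempotent.
\item It has a basis made of traces if and only if $\K$ is a ring that is
  torsion-free or of prime characteristic. The step traces with $m(W)\ne0$ in
  $\K$ then form a basis.
\end{enumerate}
\end{theorem}
\begin{proof}
By proposition~\ref{prop-nobasis} we may assume that $\K$ is a ring, so that
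$M$ is the countable sum $\bigoplus_Wm(W)\K$. Totally ordered traces give
infinitely many summands $\K$. Let $S_n$ be the shape with $n$ outputs on one
public name and distinct own objects. The step trace on $S_n$ with a single
step has $n!$ automorphisms.

Suppose $M$ is free. Then $n!\K\cong\K/\Ann(n!)$ is projective, so $\Ann(n!)$
is generated by an idempotent. We claim that, for each $n$, $\K$ is a finite
product of rings in which every prime $p\le n$ is zero or regular. Assume this
for the primes below $p$. In a factor where one of them is zero, $p$ is
invertible. In a factor where all are regular, $\Ann(p)=\Ann(p!)$ is generated
by an idempotent. This splits the factor into a part where $p=0$ and a part
where $p$ is regular, which proves the claim. In each factor $n$ is then zero
or regular, so $\Ann(n)$ is generated by an idempotent.

Conversely, under this condition each $m(W)\K$ is a direct summand of $\K$.
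So $M\cong M'\oplus\K^{(\mathbb N)}$ with $M'$ a direct summand of
$\K^{(\mathbb N)}$. Eilenberg's swindle gives $M\cong\K^{(\mathbb N)}$. This
proves~1.

If $\K$ is torsion-free or of prime characteristic, each integer is zero or
regular, and theorem~\ref{thm-normal} gives the basis stated in~2. Conversely,
suppose that $M$ has a basis of traces. Then each $M_S$ is free. If $\K$ has
torsion, let $p$ be the least prime that is not regular. As above,
$\K=\K_1\times\K_2$ with $p=0$ in $\K_1\ne0$ and $p$ regular in $\K_2$. For
$W$ of shape $S_p$, the numbers $m(W)$ divide $p!$ and one of them equals
$p!$. Hence $M_{S_p}\cong\K^r\oplus\K_2^s$ with $r,s$ finite and $s\ge1$. If
$\K_2\ne0$, this module has different ranks over $\K_1$ and $\K_2$, so it is
not free. Therefore $\K$ has characteristic $p$.
\end{proof}

By theorem~\ref{thm-guards}, theorem~\ref{thm-normal} and the second part of
theorem~\ref{thm-basis} hold for $\pip$ as well.

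\section{The standard calculus}
\label{sec-standard}

We now remove both guards and $\para$. Call a trace \emph{consistent} if it
has no two inactions with the same name and opposite polarities. In a term
without $\para$, any two enabled occurrences are linked, so all its pre-traces
have consistent traces by condition (a).

We say that $\K$ is \emph{cancellative} if $x+z=y+z$ implies $x=y$. It then
embeds in its ring of differences $\K'$.

\subsection{Standard tests}

The term $\lin u.1|\lin{\bar v}.1$ can succeed in two ways: by itself when
$u=v$, or with help from its context. A finite context can help only a bounded
number of times. Repeating the experiment therefore lets us isolate the first
case.

\begin{proposition}\label{prop-tests}
Let $\K$ be cancellative. Standard terms $P,Q$ over $\Gamma$ are equivalent in
$\pi$ if and only if $e_W(P)=e_W(Q)$ for all step traces $W$.
\end{proposition}
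\begin{proof}
Sufficiency follows from theorem~\ref{thm-normal} over $\K'$. For necessity,
note that $\out{C[k]}=k\out{C[1]}+(1-k)\out{C[0]}$ over $\K'$. So the outcome
of a standard test over $\K'$ is a fixed linear combination of outcomes of
standard tests with scalars $0$ and $1$. We may therefore assume that $\K$ is
a ring. Suppose that no standard test separates $P$ and $Q$.

We first show that no test without $\para$ separates them, by induction on the
number of its guards. Write the test as $D[g]$, with $g$ a guard on $u,v$, and
define
\[
 G_0=1,\qquad
 G_{n+1}=\new c(\lin u.\lin{\bar c}.1\mid\lin{\bar v}.\lin c.G_n).
\]
Let $C$ be $P|D$ or $Q|D$, and let $d$ bound the number of occurrences of
actions in both contexts. Only runs that fire all of $G_n$ contribute to
$\out{C[G_n]}^*$. The term $G_n$ has $n$ layers, and the actions on $u,v$ in
one layer are causally below all actions in later layers. So these two actions
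either communicate with each other or both communicate with $C$. Call the
layer \emph{external} in the second case. There are at most $d$ external
layers.

If $u$ and $v$ have different values, all layers are external. The
contribution $b_n$ of such runs is thus zero for $n>d$. If they have the same
value, fix the set of external layers, of size $j$. Deleting the other layers
gives a state-preserving bijection with the runs of $C[G_j]$ in which the hole
is active, $u,v$ have the same value, and all layers are external. With $a_j$
the total state of the latter runs, we get
\[
 \out{C[G_n]}^*=b_n+\sum_{j=0}^d\binom nja_j,\qquad
 a_0=\out{C[\,[u=v]\,]}^* .
\]
Take the integer polynomial classically used to lift idempotents,
\[
 f(t)=\bigl(1-(1-t)^{d+1}\bigr)^{d+1}=\sum_nf_nt^n .
\]
We have $f_n=0$ for $n\le d$. Moreover $f(1+t)\equiv1$ modulo $t^{d+1}$, so
$\sum_nf_n\binom nj$ is $1$ for $j=0$ and $0$ for $1\le j\le d$.
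By~\eqref{eq-linear}, the standard term $H=\bigoplus_nf_n\cdot G_n$ can
replace $[u=v]$ in both contexts without changing the outcome. Likewise
$1\oplus(-1)\cdot H$ can replace $[u\ne v]$. This completes the induction.

Next we show that no consistent trace $T$ separates $P$ and $Q$, by induction
on its number of events. Let $R_T$ be $\impl T$ with every $\para$ replaced by
$|$. As in proposition~\ref{prop-impl}, a pre-trace of $R_T$ with non-zero
state fires all the $\alpha_e$, and no other occurrence is visible. Exactly
one such pre-trace makes all the $\alpha_e$ visible; it satisfies (a) because
$T$ is consistent. The others have consistent traces with fewer events. By
theorem~\ref{thm-decomp}, $R_T$ is equivalent to $\impl T$ plus a combination
of these smaller traces. Since $R_T$ does not separate $P$ and $Q$, neither
does $\impl T$.

Finally, consistent step traces are closed under duality and downward closed
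for $\sqsubseteq$. So for consistent $W$, the test that computes $e_W$ in the
proof of theorem~\ref{thm-normal} is a combination of consistent traces, and
$e_W(P)=e_W(Q)$. For the other $W$, both sides are zero.
\end{proof}

\subsection{Ground traces}

\begin{definition}
A trace is \emph{ground} if it is consistent and the objects of its inputs are
pairwise distinct foreign names. A pre-trace is ground if its trace is.
\end{definition}

We show that the ground pre-traces of a standard term determine its behaviour,
even after a substitution. In this subsection $\K$ is a ring, $R$ is a
standard term, and $\sigma$ is any map from $\Gamma$ to names.

A ground trace $T$ can be executed next to $R$ according to
definition~\ref{def-run}, as follows. Its events play the role of occurrences,
with $<_T$ as precedence. A foreign name is a variable, bound by the only
input that introduces it. An own name is a fresh constant, and a public name
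$n$ has value $\sigma(n)$. Each event is linked to all occurrences of $R$. Two
events are linked when their subjects are \emph{different names of $T$}.

A \emph{completion} of $T$ is an execution of this system that fires all
events of $T$ and is stable: among the inactions of $T$ and the enabled
occurrences of $R$, no input and output have subjects of equal value. Let
$I(T)$ be the sum of the states of $R$ over all completions.

\begin{lemma}\label{lem-ground}
For every standard $P$ over $\Gamma$,
$\out{P\sigma|R}=\sum_{\rho\text{ ground}}s(P/\rho)\,I(\rho^*)$.
\end{lemma}
\begin{proof}
Given an execution of $P\sigma|R$, define \emph{symbolic values} in $P$ by
recursion on the causal order. A constant of $P$, before substitution, is its
own symbolic value. A communication between two occurrences of $P$ is
\emph{direct} if their subjects have the same symbolic value, and it then
transmits the symbolic value of the object. All other fired occurrences of $P$
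are declared visible, and each visible input receives a distinct new name.
Actual values are recovered from symbolic ones by applying $\sigma$ to public
names and replacing each new name by the value that its input actually
received.

Suppose that a new name or a variable of $R$ has as actual value a restricted
name $z$ of $P$. The chain of communications that carried $z$ there has a
first member that is not direct. Hence:
\begin{itemize}
\item[$(*)$] this chain contains a visible output with symbolic object $z$.
\end{itemize}

Now take a run. If a visible occurrence has a restricted name $z$ as symbolic
subject, the subject of its partner is a variable of $R$ or is symbolically a
new name. By $(*)$ it comes causally after a visible output of $z$. This gives
(b), and maximality gives (a). So the direct communications and the visible
occurrences form a ground pre-trace $\rho$. The other communications form a
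completion of $\rho^*$.

Conversely, the communications of a ground pre-trace $\rho$ together with a
completion of $\rho^*$ form an execution of $P\sigma|R$. Acyclicity and values
are checked as in proposition~\ref{prop-pairing}. Two paired events are
incomparable, so they are linked in $P$, which has no $\para$. By the linking
rule for events and induction on the causal order, the symbolic values of this
execution are the values of $\rho$, and its direct communications are those of
$\rho$.

This execution is a run. Indeed, stability covers the enabled occurrences of
$R$ and those recorded as inactions of $\rho^*$. Any other enabled occurrence
has as symbolic subject a restricted name that is never output visibly. By
$(*)$ it could only communicate directly, which (a) forbids. The two
constructions are thus mutually inverse. States multiply, since there are no
guards.
\end{proof}

\begin{lemma}\label{lem-lambda}
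There are scalars $\lambda_W$, indexed by ground step traces, such that
$I(T)=\sum_W\lambda_Wc_W(T)$ for all ground traces $T$.
\end{lemma}
\begin{proof}
Let $T=(S,<,N)$. Apply lemma~\ref{lem-euler} to the causal order of each
completion. This writes $I(T)$ as a signed sum of states over pairs made of a
completion and a weak order on its communications that contains the causal
order.

Such a pair induces a weak order ${\prec}\supseteq{<}$ on the events of $T$.
This order justifies own names. Indeed, in a ground trace an event can use an
own name $z$ only as its subject. The subject of its partner is then a
variable of value $z$, so an event that introduces $z$ is causally earlier.
Thus $(S,\prec,N)$ is a ground step trace.

The equations that define values do not depend on the order. So the pairs that
induce a given $\prec$ are the same for $T$ and for $(S,\prec,N)$, with the
same signs and states. Call their total $J(S,\prec,N)$, and put
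\[
 \lambda_{(S,\prec,A)}=\sum_{B\subseteq A}(-1)^{|A\setminus B|}J(S,\prec,B).
\]
This depends only on the isomorphism class of $(S,\prec,A)$. By
inclusion--exclusion,
\[
 I(T)=\sum_{\prec}J(S,\prec,N)
     =\sum_{\prec}\sum_{A\subseteq N}\lambda_{(S,\prec,A)}
     =\sum_W\lambda_Wc_W(T),
\]
where $\prec$ ranges over the weak orders that contain $<$ and justify all
private names.
\end{proof}

Tests observe $e_W=m(W)c_W$, whereas lemma~\ref{lem-lambda} involves $c_W$. In
the presence of torsion we need a divisibility property to close this gap.

\begin{lemma}\label{lem-prime}
If a prime $p$ divides $m(W)$, then $\lambda_W\in p\K$.
\end{lemma}
\begin{proof}
It suffices to prove that $I(W)\in p\K$ for all such $W$. Indeed,
\[
 I(W)=\lambda_W+\sum_{W'\sqsubset W}\lambda_{W'}c_{W'}(W),
\]
and by~\eqref{eq-div} the prime $p$ divides $m(W')$ or $c_{W'}(W)$. The result
then follows by induction along $\sqsubseteq$.

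Let $G\subseteq\Aut W$ have order $p$. It acts on the events and names of $W$,
and trivially on $R$. So it acts on completions, preserving states. All orbits
are fixed points or free, so only the invariant completions matter modulo
$p\K$.

In an invariant completion, the assignment of values is equivariant. Each
communication pairs either two fixed occurrences or members of two free
orbits. Call \emph{outline} the set of pairs of orbits that communicate. Fix
the outline of some invariant completion $\mu$. Enumerate its pairs by
increasing height in the causal order of $\mu$, which is constant on orbits.
If one occurrence precedes another, the pair of the first comes earlier.

All invariant completions with this outline are obtained by choosing in turn,
for each pair $(Ge,Gf)$ of free orbits, a partner for $e$ in $Gf$. Any such
choices give an acyclic set of communications. By induction along the
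enumeration, the \emph{orbit} of the value of each name does not depend on the
choices. Fixed names have fixed values, so the communications between fixed
occurrences remain valid. The state of $R$ does not change. Stability is also
preserved, since the inactions of $W$ form a $G$-invariant set.

It remains to count the admissible partners of $e$: those whose subject is a
different name with the same value. Let $u,v$ be the subjects of $e,f$. Their
values lie in the same orbit.
\begin{itemize}
\item If $Gu\ne Gv$, there are $p$ admissible partners when the value of $u$
  is fixed, and exactly one otherwise.
\item If $Gu=Gv$, the existence of $\mu$ shows that two distinct names in this
  orbit have the same value there. So $Gu$ is free and the value of $u$ is
  fixed. There are $p-1$ admissible partners.
\end{itemize}
These numbers depend only on the outline, and their product is the number of
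invariant completions with that outline.

There is a pair of free orbits, because $G$ acts faithfully on events. For the
first such pair, $u$ and $v$ are fixed. Indeed, a name that is not fixed is
private, so in a step trace it is introduced by an earlier event, and that
event is not fixed either. We are then in the first case with a fixed value,
which gives a factor $p$. So each outline contributes an element of $p\K$.
\end{proof}

\subsection{Congruence and full abstraction}

\begin{theorem}\label{thm-standard}
For a commutative semiring $\K$, the following are equivalent.
\begin{enumerate}
\item $\K$ is cancellative, and $n^2x=n^2y$ implies $nx=ny$ for all
  $x,y\in\K$ and all integers $n\ge1$.
\item For all $\Gamma$, standard terms $P,Q$ over $\Gamma$ are equivalent in
  $\pi$ if and only if $e_W(P)=e_W(Q)$ for all ground step traces $W$.
\item Equivalence in $\pi$ is a congruence.
\end{enumerate}
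If these hold and $\K$ is a ring, each ground trace $T$ has a standard term
$\simpl T$ with $e_W(\simpl T)=e_W(T)$ for all ground $W$, and the space of
processes of $\pi$ is
\[
 \bigoplus_{W\text{ ground}}\K\cdot\simpl W\ \cong
 \bigoplus_{W\text{ ground}}m(W)\K .
\]
In particular, if $\K$ is a ring that is torsion-free or of prime
characteristic, the $\simpl W$ with $m(W)\ne0$ in $\K$ form a basis.
\end{theorem}
\begin{proof}
Assume 1 and compute in $\K'$, where $n^2x=0$ implies $nx=0$. Equivalent terms
have the same $e_W$ by proposition~\ref{prop-tests}. Conversely, suppose that
$e_W(P)=e_W(Q)$ for all ground $W$. Let $\delta_W=c_W(P)-c_W(Q)$, and let $r$
be the product of the primes that divide $m(W)$. Since $m(W)\delta_W=0$, some
power of $r$ annihilates $\delta_W$, so $r\delta_W=0$. For any $R$ and
$\sigma$, lemma~\ref{lem-prime} gives $\lambda_W\in r\K'$, because the ideals
$p\K'$ are pairwise comaximal. By lemmas~\ref{lem-ground}
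and~\ref{lem-lambda},
\[
 \out{P\sigma|R}-\out{Q\sigma|R}=\sum_W\lambda_W\delta_W=0 .
\]
This proves 2, and shows that equivalence is closed under substitution.

To prove 3, let $C$ be a standard context, which we take to include the test.
Group the runs of $C[P]$ in which the hole is active according to their least
sub-execution $\mu_0$ that activates it. This consists of the communications
that fire the prefixes above the hole, with their causal predecessors. By
acyclicity it involves no occurrence of $P$, so the possible $\mu_0$ depend
only on $C$. The runs in the group of $\mu_0$ are those of the reduct of
$C[P]$ by $\mu_0$. Up to outermost restrictions and rearrangement of $|$, this
reduct is $P\sigma|R$, with $\sigma$ and $R$ depending only on $C$ and
$\mu_0$. So $\out{C[P]}^*$ is a fixed sum of outcomes $\out{P\sigma|R}$, and
closure under substitution gives~3.

\smallskip
Now suppose that 1 fails. We refute both 2 and 3, using distinct names $a,u,v$
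and the context $C=\lin{a(u)}.[\ ]\mid\lin{\bar av}.1$.

Suppose first that $k+l=k'+l$ with $k\ne k'$. Put
\[
 A=\lin u.1|\lin{\bar v}.1,\qquad
 B=\lin u.\lin{\bar v}.1\oplus\lin{\bar v}.\lin u.1 .
\]
A run of $A|R$ that fires both actions of $A$ is compatible with at least one
of their two orderings. So $\out{A|R}$ is a summand of $\out{B|R}$, and
$k\cdot A\oplus l\cdot B\simeq k'\cdot A\oplus l\cdot B$. In the context $C$
these terms have outcomes $k$ and $k'$, so 3 fails. Let $W$ be the ground
trace that performs both actions of $A$ in one step, with no inaction. The
values of $e_W$ on the two terms are also $k$ and $k'$, so 2 fails.

Suppose now that $\K$ is cancellative. Then some $x\in\K'$ satisfies
$n^2x=0\ne nx$. Its additive order is not square-free, so some multiple
$k-k'$ of $x$, with $k,k'\in\K$, has order $p^2$ for a prime $p$. Let $A$ be
the composition by $|$ of $p$ copies of $\lin u.1$ and $p$ copies of
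$\lin{\bar v}.1$. The permutations of the copies act freely on the runs of
$A|R$ that fire all of $A$, and they preserve states. So $\out{A|R}$ is a
multiple of $(p!)^2$, and $k\cdot A\simeq k'\cdot A$. In the context $C$ the
outcomes are $p!\,k$ and $p!\,k'$. These differ, so 3 fails.

The terms $\lin{a(u)}.(k\cdot A)$ and $\lin{a(u)}.(k'\cdot A)$ are thus
inequivalent. Each has a single ground pre-trace that fires all its actions,
with state $k$ or $k'$, and the common trace has $(p!)^2$ automorphisms.
By~\eqref{eq-div} they have the same $e_W$ for all ground $W$, so 2 fails.

\smallskip
Finally, let $\K$ be a ring satisfying 1 and let $T$ be a ground trace. Delete
the guards from the term $R_T$ of proposition~\ref{prop-tests}. The result is
standard. Among its ground pre-traces with non-zero state, exactly one makes
all the $\alpha_e$ visible, since groundness determines the values received.
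It has state $1$ and trace $T$, and the others have fewer events. By induction
on the number of events, we can subtract terms for these smaller traces. This
gives a standard term $\simpl T$ for which the formal sum
$\sum_{\rho\text{ ground}}s(\simpl T/\rho)\,\rho^*$ equals $T$.

For ground $W$, only the ground pre-traces of a standard term contribute to
$e_W$, so $e_W(\simpl T)=e_W(T)$. Ground step traces are downward closed for
$\sqsubseteq$. The triangularity argument of theorem~\ref{thm-normal}, with
statement 2 as the criterion for equivalence, then gives the direct sum
decomposition. If $\K$ is torsion-free or of prime characteristic, every
integer is zero or regular. Then 1 holds, and each non-zero summand is free on
its generator.
\end{proof}

\end{document}
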